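\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts}

\parskip\smallskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{property}{Property}
\newtheorem{rem}{Remark}

\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tP}{\widetilde{\mathbf{P}}}
\newcommand{\tE}{\widetilde{\mathbf{E}}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rs}{\mathbb{R}^s}
\newcommand{\oG}{\overline{G}}
\newcommand{\oF}{\overline{F}}
\newcommand{\ta}{\widetilde{a}}
\newcommand{\tb}{\widetilde{b}}
\newcommand{\hp}{\widehat{\varphi}}
\newcommand{\Lg}{\mathcal{L}_\gamma}
\newcommand{\Sg}{\mathcal{S}_\gamma}
\newcommand{\eps}{\varepsilon}

\title{Exact asymptotics for the waiting time in a light-tailed
multi-server queue without Cram\'er's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

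\begin{document}

\maketitle

\begin{quotation}\small
We find the tail asymptotics of the stationary waiting time $D$ in the
light-tailed $GI/GI/s$ queue in the two cases where Cram\'er's condition
fails. If the Cram\'er equation has no positive root and the service time
distribution $G$ lies in the class $\Lg$, then $\Pr(D>x)/\oG(x)^s$ has a finite
limit if and only if $G\in\Sg$. A long wait is then caused by $s$ big service
times, whatever the load. If the root exists but the tilted mean is infinite,
then, under regular variation, the exponential asymptotics is divided by the
$s$th power of a truncated mean. In both cases the tail of $D$ is asymptotically
proportional to that of the minimum of $s$ independent single-server waiting times.
\end{quotation}

{\bf Keywords:} multi-server queue, waiting time, exact asymptotics,
Cram\'er's condition, class $\Sg$, renewal theorem.

\section{Introduction and main results}

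Consider the $GI/GI/s$ queue, in which $s\ge1$ identical servers take customers in
order of arrival. Customer $n\in\mathbb Z$ arrives at time $t_n$, where $t_0=0$,
and needs service time $\sigma_n$. The sequences $\{\sigma_n\}$ and
$\{\tau_n=t_{n+1}-t_n\}$ are independent and consist of i.i.d.\ copies of
non-negative random variables $\sigma$ and $\tau$. Their means $b$ and $a$ are
finite and $b<sa$. We write $G$ for the distribution of $\sigma$ and
$\oG(x)=\Pr(\sigma>x)$.

The ordered workloads $W_n=(W_{n,1},\dots,W_{n,s})$ seen by customer $n$
satisfy the Kiefer--Wolfowitz recursion
\begin{equation}\label{KW}
W_{n+1}=\mathcal R(W_n+\sigma_ne_1-\tau_n\one)^+ .
\end{equation}
Here $e_i$ is the $i$th unit vector, $\one=(1,\dots,1)$, and $\mathcal R$ sorts
coordinates in increasing order. The recursion has a stationary solution in
which $W_n$ is a function of $(\sigma_m,\tau_m)_{m<n}$ (see \cite{KW,Lo}), and
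we work with the minimal such solution. The waiting time of customer $n$ is
$D_n=W_{n,1}$. Put $W=W_0$ and $D=D_0$.

Our subject is the behaviour of $\Pr(D>x)$, $x\to\infty$, when
$\E e^{\lambda\sigma}<\infty$ for some $\lambda>0$. We assume
$\Pr(\sigma>s\tau)>0$, since otherwise $D=0$. Let
\[
\gamma=\sup\{\lambda:\E e^{\lambda(\sigma-s\tau)}\le1\}\in(0,\infty),\qquad
\hp=\E e^{\gamma\sigma},\qquad q=\E e^{-s\gamma\tau},\qquad R=\hp q\le1 ,
\]
and introduce the tilted means
\[
\ta=q^{-1}\E\tau e^{-s\gamma\tau}<\infty,\qquad
\tb=\hp^{-1}\E\sigma e^{\gamma\sigma}\le\infty .
\]
There are three cases: the {\it Cram\'er} case ($R=1$, $\tb<\infty$), the
{\it intermediate} case ($R<1$) and the {\it critical} case ($R=1$, $\tb=\infty$).

For $s=1$, exact asymptotics are available in all three. The first is the
Cram\'er--Lundberg theorem (see \cite{Fe}). The intermediate case is treated in
\cite{Bo,Ve,BD,ZF}, with converse statements in \cite{K97}, and the critical
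case in \cite{K05}.

For $s\ge2$, exponential asymptotics were obtained for phase-type service times
in \cite{Ta,NT}, and under conditions of Cram\'er type by Sadowsky and
Szpankowski \cite{SS}. Without such conditions, Sadowsky \cite{Sa} found the
logarithmic asymptotics, here $-\ln\Pr(D>x)\sim s\gamma x$, and
Miyazawa \cite{Mi} found its analogue for the queue length. The last three papers
allow heterogeneous servers. Heavy tails are studied in \cite{FK06,FK12}. We know
of no earlier result that gives even the order of $\Pr(D>x)$ for $s\ge2$ in the
intermediate or the critical case. Our main results, Theorems \ref{th2} and
\ref{th3}, give the exact asymptotics there.

We first identify when the asymptotics is purely exponential. Let
$Z=W+\sigma_0e_1-\tau_0\one$ and
\begin{equation}\label{C0}
C_0=\frac{(1-q)^{s-1}}{\gamma^s}\,
\E\Bigl(e^{\gamma\sum_iZ_i^+}-e^{\gamma\sum_iZ_i}\Bigr).
\end{equation}
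We shall see that $0<C_0<\infty$. A random variable $X$ is {\it non-lattice} if
$\Pr(X\in d\mathbb Z)<1$ for every $d>0$.

\begin{theorem}\label{th1}
Let $\sigma$ and $\sigma-s\tau$ be non-lattice. In the Cram\'er case,
\[
\lim_{x\to\infty}e^{s\gamma x}\Pr(D>x)=\frac{C_0}{\tb^{\,s-1}(\tb-s\ta)}\in(0,\infty).
\]
In the other two cases the limit is zero.
\end{theorem}

The first assertion is a version of the theorem of \cite{SS} for identical
servers. We need it in this form, with no smoothness and no exponential moment
beyond $\gamma$, in Remark \ref{table}.

For the intermediate case we recall two definitions. We write $G\in\Lg$ if
$\oG>0$ and $\oG(x+t)/\oG(x)\to e^{-\gamma t}$ as $x\to\infty$, for each $t$. We
write $G\in\Sg$ if, in addition, $\hp<\infty$ and
$\Pr(\sigma_1+\sigma_2>x)\sim2\hp\,\oG(x)$.

Given $J=\{n_1<\dots<n_s\}$, run the queue from the state $W_{n_1}$ with the
service times of the customers in $J$ replaced by $+\infty$. Let $B^J_i$ be the
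(finite) time at which customer $n_i$ then enters service. Put
\begin{equation}\label{K}
K=\frac{q(1-q)^{s-1}}{(1-R)^s}\,\kappa,\qquad
\kappa=\sum_{J:\,n_s=0}\E e^{\gamma(B^J_1+\dots+B^J_s)}>0,
\end{equation}
with $K=\infty$ if $R=1$.

\begin{theorem}\label{th2}
Let $G\in\Lg$. Then $\liminf_{x\to\infty}\Pr(D>x)/\oG(x)^s=K$, and $K$ is finite
if and only if $R<1$. The ratio $\Pr(D>x)/\oG(x)^s$ has a finite limit if and
only if $R<1$ and $G\in\Sg$. In that case
\[
\Pr(D>x)\sim K\,\oG(x)^s
\]
and
\begin{equation}\label{jumps}
\lim_{L,h\to\infty}\ \lim_{x\to\infty}
\Pr\bigl(\text{at least $s$ of $\sigma_{-L},\dots,\sigma_{-1}$ exceed $x-h$}
\bigm| D>x\bigr)=1 .
\end{equation}
\end{theorem}

For the critical case, let $\ell(x)=e^{\gamma x}\oG(x)$ and
$\mu(x)=\hp^{-1}\E\min(\sigma,x)e^{\gamma\sigma}$.

\begin{theorem}\label{th3}
Let $R=1$ and $\tb=\infty$, and let $\ell$ be regularly varying with index
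$-1-\alpha$, where $0<\alpha\le1$. Then
\[
\Pr(D>x)\sim\frac{C_0\,e^{-s\gamma x}}{\bigl(\Gamma(\alpha)\Gamma(2-\alpha)\mu(x)\bigr)^s}.
\]
\end{theorem}

\begin{rem}\label{table}
Let $\oG(x)\sim cx^{-p}e^{-\nu x}$ with $c,\nu>0$ and real $p$. For instance,
inverse Gaussian laws have $p=3/2$. Put $R_\nu=\E e^{\nu(\sigma-s\tau)}\le\infty$.
If $R_\nu>1$, then $\gamma<\nu$ and we are in the Cram\'er case. Otherwise $p>1$,
$\gamma=\nu$ and $G\in\Sg$. The theorems therefore cover every $s$ and every stable
renewal input: $\Pr(D>x)$ is equivalent to a positive constant times
\[
\begin{array}{ll}
e^{-s\gamma x}&\text{if $R_\nu>1$, or if $R_\nu=1$ and $p>2$,}\\
(\ln x)^{-s}e^{-s\gamma x}&\text{if $R_\nu=1$ and $p=2$,}\\
x^{-s(2-p)}e^{-s\gamma x}&\text{if $R_\nu=1$ and $p<2$,}\\
x^{-sp}e^{-s\gamma x}&\text{if $R_\nu<1$.}
\end{array}
\]
For a general $G$ in the critical case, without regular variation, we obtain only
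the estimate $o(e^{-s\gamma x})$ of Theorem \ref{th1}.
\end{rem}

\begin{rem}
Let $V$ be the stationary waiting time in the single-server queue with service
times $\sigma_n$ and inter-arrival times $s\tau_n$. This queue has the same
$\gamma$, $R$, $\tb$ and $\mu$. Applying the theorems to it, we find that
\[
\Pr(D>x)\sim \mathrm{const}\cdot\Pr(V>x)^s
\]
whenever they give exact asymptotics. Replacing $s\ge2$ servers by one
that is $s$ times faster gives $\Pr(V>sx)$ instead. In the last three lines of
the table, this overestimates the tail by an unbounded factor.
\end{rem}

\begin{rem}
For regularly varying $\oG$ and non-integer load $b/a$, a long wait is caused by
$s-\lfloor b/a\rfloor$ big service times \cite{FK12}. In \eqref{jumps} their number
is always $s$, although $R<1$ does not force $b/a<1$. For Poisson input, $R<1$
means $b/a<s\gamma b/(\hp-1)$.
\end{rem}

\begin{rem}
For $s=1$, \eqref{K} is the known constant $q\,\E e^{\gamma D}/(1-R)$, which already
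has no closed form in general. Since $B_i^J\ge t_{n_i}$, we have
$\kappa\ge\prod_{j=1}^{s-1}q_j/(1-q_j)$, where $q_j=\E e^{-j\gamma\tau}$.
\end{rem}

\begin{rem}
Let $Q$ be the number of customers that an arrival finds waiting, and put
$r(x)=e^{s\gamma x}\Pr(D>x)$. Since $\{Q\ge n\}=\{D_{-n}>-t_{-n}\}$, we have
$\Pr(Q\ge n)=q^n\tE r(T_n)$ in the notation of Section 2. If $r$ is bounded and
regularly varying, as it is throughout the table, the exponential concentration
of $T_n/n$ at $\ta$ gives $\Pr(Q\ge n)\sim q^nr(\ta n)$.
\end{rem}

\begin{rem}
In the proof of Theorem \ref{th2}, the typical event is read off an upper bound
of the right order. This technique is due to Baccelli and Foss \cite{BF}, and
Foss \cite{Fo} used it for tandem queues in the class $\Sg$. The exponential
tilting of $s$ independent service processes is as in \cite{SS}.
Lemma \ref{comp} is an instance of Keilson's compensation method \cite{Ke}.
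Theorems \ref{th1} and \ref{th3} rest on renewal theorems for a walk with $s$ time
parameters. Their proofs adapt the one-parameter arguments of \cite[Chapter XI]{Fe}
and of \cite{GL,Do,Be}, respectively.
\end{rem}

The theorems are proved in Section 2, beginning with Theorem \ref{th2}. The facts
about one-dimensional random walks that we use are collected in Section 3.

\section{Proofs}

The letter $C$ stands for finite constants that may change from line to line.
Let $S^{(1)}_k,\dots,S^{(s)}_k$, $k\ge0$, be random walks with increments
distributed as $\sigma$, and $T_n$, $n\ge0$, a random walk with increments
distributed as $\tau$. They start at zero and are independent of each other and of
$W$. Put $N_i(t)=\#\{k\ge0:S^{(i)}_k\le t\}$, $t\in\mathbb R$. We drop the index $i$
when it is irrelevant. For $k\in\mathbb Z_+^s$, let $|k|=k_1+\dots+k_s$.

Under the measure $\tP$, the increments of these walks have the tilted laws
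$F(dt)=\hp^{-1}e^{\gamma t}G(dt)$ and $q^{-1}e^{-s\gamma t}\Pr(\tau\in dt)$, with means
$\tb$ and $\ta$. We also recall that a function on $\Rs$ which is monotone in each
coordinate is continuous almost everywhere.

\subsection{The saturated queue and an upper bound}

{\bf The saturated queue.} Start from $Y_0=y\in\Rs$. At each step, add a service time
to the first smallest coordinate and subtract an inter-arrival time from all
coordinates. Up to ordering, this is \eqref{KW} without the positive part. The
coordinate is chosen before the service time is seen, so we may take the service
times added to coordinate $i$ to be the successive increments of $S^{(i)}$. Then
$\min Y_n+T_n$ is the $(n+1)$st smallest of the points $y_i+S^{(i)}_k$, counted with
multiplicity. Hence
\begin{equation}\label{sat}
\{\min Y_n>x\}=\Bigl\{\sum_iN_i(x+T_n-y_i)\le n\Bigr\}
=\bigcup_{|k|=n}\bigl\{y_i+S^{(i)}_{k_i}>x+T_n\ \forall i\bigr\}.
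\end{equation}
The function $g_x(y)=\sum_{n\ge0}\Pr_y(\min Y_n>x)$ is symmetric and non-decreasing
in $y$, term by term. It is finite, because $\sum_iY_{n,i}$ is a random walk
with increments $\sigma-s\tau$ and $\E e^{\gamma(\sigma-s\tau)/2}<1$.

\begin{lemma}\label{comp}
For every real $x$,
\[
\Pr(D>x)=\E\bigl[g_x(Z^+)-g_x(Z);\ \min Z<0\bigr].
\]
\end{lemma}

\begin{proof}
Let $f_n(y)=\Pr_y(\min Y_n>x)$. Then $\E f_n(W)=\E f_n(Z^+)$ by stationarity, and
$\E f_{n+1}(W)=\E f_n(Z)$. Sum the differences over $n\ge0$, noting that
$f_n(Z^+)\ge f_n(Z)$ and $\E f_n(W)\to0$.
\end{proof}

Taking $x<0$ shows that $\Pr(D=0)\ge\Pr(\min Z<0)>0$. In particular, $C_0>0$.

{\bf Upper bound.} When some server is idle, the workloads can be bounded as if they
were independent. Put $H(t)=\I(t<0)+\sum_{j\ge0}\oG(t^++j)$. This function is
non-increasing, and $\int_{\mathbb R}e^{\gamma t}H(t)\,dt<\infty$ since $\hp<\infty$.

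\begin{lemma}\label{bound}
{\rm(a)} For all $w\in\Rs$,
\begin{equation}\label{prod}
\Pr(D=0,\ W_{0,i}>w_i\ \forall i)\le C\prod_iH(w_i).
\end{equation}
{\rm(b)} Let $G\in\Lg$. Then $H$ may be replaced by $\oG$ in \eqref{prod}. If we also
require, for a given $i$ with $w_i\ge0$, that $W_{0,i}$ be the residual service time
of a customer with number less than $-L$, then $C$ may be replaced by $\eps_L$,
where $\eps_L\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
The times $B_n=t_n+D_n$ of entry into service are non-decreasing in $n$. On
$\{D=0\}$ we have $B_n\le0$ for $n<0$, so the positive coordinates of $W$ are the
residual service times $B_n+\sigma_n$ of distinct customers $n<0$. (No work is
inherited from time $-\infty$: by stationarity, a.s.\ $t_n+W_{n,s}<0$ for some $n$.)

For $m\ge1$, put $\Lambda_m=s^{-1}\sum_{l=1}^{m-1}\min(\sigma_{-l},1)$. On $\{D=0\}$,
customers $-m+1,\dots,-1$ enter service during $[B_{-m},0]$. They receive at
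least $s\Lambda_m$ units of service during $[B_{-m},1]$, from $s$ servers. Hence
$B_{-m}\le-(\Lambda_m-1)^+$.

Let $I=\{i:w_i\ge0\}$. On the event in \eqref{prod} there are distinct $m_i\ge1$,
$i\in I$, with $\sigma_{-m_i}>w_i+(\Lambda_{m_i}-1)^+$. Fix the $m_i$. In the
definition of $\Lambda$, replace the variables $\sigma_{-m_i}$ by independent copies.
This changes each $\Lambda_m$ by at most $1$, preserves the law of the sequence
$\Lambda$, and makes it independent of the $\sigma_{-m_i}$. Summing over the
$m_i$ and using H\"older's inequality, we bound the probability in \eqref{prod} by
\[
\E\prod_{i\in I}\sum_{m\ge1}\oG\bigl(w_i+(\Lambda_m-2)^+\bigr)
\le\prod_{i\in I}\Bigl\|\sum_{m\ge1}\oG\bigl(w_i+(\Lambda_m-2)^+\bigr)\Bigr\|_{L^s}.
\]
The sequence $\Lambda$ is a renewal process. So the number of $m$ with
$(\Lambda_m-2)^+\in[j,j+1)$ has $L^s$ norm bounded uniformly in $j$. By Minkowski's
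inequality the $i$th factor is at most $CH(w_i)$. As $H(w_i)\ge1$ for $i\notin I$,
(a) follows.

If $G\in\Lg$, then Property \ref{p1} gives $H\le C\oG$. It also bounds the $i$th
factor, with the sum restricted to $m>L$, by
$C\oG(w_i)\sum_{m>L}\|e^{-\gamma\Lambda_m/2}\|_{L^s}$. This series is geometric,
which proves (b).
\end{proof}

Integrating \eqref{prod} against $\gamma^se^{\gamma\sum w_i}dw$ gives
$\E[e^{\gamma\sum_iW_{0,i}};D=0]<\infty$. The integrand in \eqref{C0} vanishes unless
$\min Z<0$, and so $C_0<\infty$.

\subsection{Proof of Theorem \ref{th2}}

Let $A_{L,h}$ be the event that $D>x$ and at least $s$ of
$\sigma_{-L},\dots,\sigma_{-1}$ exceed $x-h$. Put $E_{L,h}=\{D>x\}\setminus A_{L,h}$.

{\bf The contribution of $s$ big service times.} We show that, for every $G\in\Lg$,
\begin{equation}\label{main}
\lim_{x\to\infty}\frac{\Pr(A_{L,h})}{\oG(x)^s}=K_{L,h},
\qquad\text{where } K_{L,h}\uparrow K\text{ as }L,h\to\infty .
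\end{equation}
The event $A_{L,h}$ is the union of the events
$A^J=\{D>x,\ \sigma_n>x-h\ \forall n\in J\}$ over
$J=\{n_1<\dots<n_s\}\subset[-L,-1]$. The intersection of two of them has probability
$O(\oG(x)^{s+1})$, so we may treat each $J$ separately.

Put $m=-n_s-1$. The $B^J_i$ do not depend on $\sigma_n$, $n\in J$, so conditioning
on $\sigma_n>x-h$, $n\in J$, does not affect them. With probability tending to one,
$B^J_1+x-h>\max(0,B^J_s)$. In that case the customers in $J$ enter service at the
times $B^J_i$, occupy different servers, and leave after time $0$. Customer $0$ then
waits behind $m$ further customers in a saturated queue. By \eqref{sat}, $D>x$ becomes
$\sum_iN_i(x-B^J_i-\sigma_{n_i})\le m$, with the $N_i$ independent of the other
variables.

On $(-h,\infty)$, the measures $\Pr(\sigma-x\in du)/\oG(x)$ converge weakly to
$\gamma e^{-\gamma u}du$. Therefore
\[
\frac{\Pr(A^J)}{\oG(x)^s}\to\int_{(-h,\infty)^s}\gamma^se^{-\gamma\sum u_i}\,
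\Pr\Bigl(\sum_iN_i(-B^J_i-u_i)\le m\Bigr)du ,
\]
since the last probability is monotone in $u$. As $h\to\infty$, the limit increases to
\[
I_m\,\E e^{\gamma\sum_iB^J_i},\qquad
I_m=\int_{\Rs}\gamma^se^{\gamma\sum u_i}\,\Pr\Bigl(\sum_iN_i(u_i)\le m\Bigr)du .
\]
Move the time origin to $t_{n_s}$, which is independent of the differences
$B^J_i-t_{n_s}$. We see that the sum of $\E e^{\gamma\sum_iB^J_i}$ over all $J$ with
$n_s=-m-1$ is $q^{m+1}\kappa$. Next, $\{N(u)\le k\}=\{S_k>u\}$, so
$\int\gamma e^{\gamma u}\Pr(N(u)\le k)\,du=\hp^k$. Consequently
\[
\sum_{m\ge0}q^mI_m=\frac1{1-q}\Bigl(\int_{\mathbb R}\gamma e^{\gamma u}\,\E q^{N(u)}du\Bigr)^s
=\frac1{1-q}\Bigl(\frac{1-q}{1-R}\Bigr)^s .
\]
This proves \eqref{main}. In particular the lower limit in the theorem is at least
$K$, which settles the case $R=1$.

{\bf The remainder.} Let $R<1$. Choose $\rho>\hp$ and $\lambda\in(0,\gamma)$ with
$R'=\rho\,\E e^{-s\lambda\tau}<1$. Let $x\to\infty$ along a sequence that is regular
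for this $\rho$, in the sense of Subsection 3.1.

If $D>x>0$, there is a last customer $-n<0$ who did not wait, by ergodicity and
$\Pr(D=0)>0$. From that customer up to customer $0$, the queue coincides with the
saturated queue started at $W_{-n}$. Let $k_i$ be the number of service times added
to coordinate $i$, so that $|k|=n$. By stationarity, Lemma \ref{bound}(b) and
\eqref{shift}, the contribution of a given $k$ to $\Pr(D>x)$ is at most
\begin{align}
\Pr\bigl(D=0,\ W_{0,i}+S^{(i)}_{k_i}>x+T_{|k|}\ \forall i\bigr)
&\le C\,\Pr\bigl(S^{(i)}_{k_i+1}>x+T_{|k|}\ \forall i\bigr)\notag\\
&\le C(R')^{|k|}\,\oG(x)^s. \label{upper}
\end{align}
This is summable in $k$. Hence $\Pr(D>x)=O(\oG(x)^s)$ along the sequence. Regular
sequences exist by Property \ref{p2}, so $K<\infty$.

Fix $\eps>0$, and take $n_0$ such that the terms with $|k|>n_0$ sum to at most
$\eps\oG(x)^s$. Let $|k|=n\le n_0<L$ and $x>h$. On $E_{L,h}$, some coordinate $i$
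carries no customer from $[-L,-1]$ with service time above $x-h$. This applies both to
its $k_i$ new customers and to the customer, if any, in service there at time $t_{-n}$.
There are two possibilities.

If $W_{-n,i}\le x-h$, then $W_{-n,i}$ and the $k_i$ new service times, each truncated at
$x-h$, add up to more than $x$. Given the new service times, this condition is either
impossible or of the form $W_{-n,i}>w_i$. So Lemma \ref{bound}(b) bounds the
contribution by
\[
C\,\Pr\Bigl(\sum_{l=1}^{k_i+1}\min(\sigma_l,x-h)>x\Bigr)\prod_{j\ne i}\Pr(S_{k_j+1}>x).
\]
If $W_{-n,i}>x-h$, then the customer in service has number less than $-L$. The same
lemma gives the bound
\[
\eps_{L-n}\,\oG(x-h)\prod_{j\ne i}\Pr(S_{k_j+1}>x).
\]
The products are $O(\oG(x)^{s-1})$, and there are finitely many pairs $(k,i)$. Choose
first $h$, by \eqref{trunc}, and then $L$. We obtain
$\limsup\Pr(E_{L,h})/\oG(x)^s\le3\eps$.

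Together with \eqref{main}, this shows that $\Pr(D>x)/\oG(x)^s\to K$ along every
regular sequence. So the lower limit equals $K$. If $G\in\Sg$, all sequences are
regular and the limit exists. Relation \eqref{jumps} then follows from \eqref{main}.

{\bf Necessity.} Suppose that the ratio has a finite limit. Then $R<1$ and the limit is
$K$. By \eqref{main}, $\Pr(E_{L,h})/\oG(x)^s\to K-K_{L,h}$.

Take $u$ with $\Pr(t_{-s-1}\ge-u)>0$, and $L>s$. Consider the event on which
\begin{itemize}
\item $t_{-s-1}\ge-u$, and $\sigma_n>x+u$ for the $s-1$ customers $-s-1\le n\le-3$;
\item $\sigma_n\le x-h$ for all other $n\in[-L,-1]$, and $\sigma_{-2}+\sigma_{-1}>x+u$.
\end{itemize}
It is contained in $E_{L,h}$. Indeed, the $s-1$ big customers leave after time $x$.
If $D\le x$, then customers $-2$, $-1$ and $0$ all use the remaining server, and
$D\ge-u+\sigma_{-2}+\sigma_{-1}>x$, a contradiction. By independence,
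\[
\limsup_{x\to\infty}
\frac{\Pr\bigl(\sigma_1+\sigma_2>x+u,\ \max(\sigma_1,\sigma_2)\le x-h\bigr)}{\oG(x+u)}
\le C(K-K_{L,h}),
\]
with $C$ independent of $L$ and $h$. On the other hand,
\[
\frac{\Pr(\sigma_1+\sigma_2>x+u,\ \sigma_1>x-h)}{\oG(x+u)}
\to\E e^{\gamma\min(\sigma,h+u)}\le\hp .
\]
Letting $L,h\to\infty$, we get $\limsup\Pr(S_2>x)/\oG(x)\le2\hp$. Property \ref{p1}
gives the matching lower bound, so $G\in\Sg$. \qed

\subsection{Reduction of Theorems \ref{th1} and \ref{th3} to renewal theorems}

Define a measure $U$ on $\Rs$, and its averages $\Phi_x$, by
\[
U(\cdot)=\sum_{k\in\mathbb Z^s_+}R^{|k|}\,
\tP\bigl((S^{(i)}_{k_i}-T_{|k|})_{i\le s}\in\cdot\bigr),\qquad
\Phi_x(z)=\int z(x\one-w)\,U(dw).
\]
If $f\ge0$ and $z(u)=e^{\gamma\sum u_i}f(u)$, the change of measure gives
\begin{equation}\label{tilt}
\sum_k\E f\bigl((x+T_{|k|}-S^{(i)}_{k_i})_{i\le s}\bigr)=e^{-s\gamma x}\Phi_x(z).
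\end{equation}
We use two families of functions, with $y\in\Rs$ and $M>0$:
\begin{align*}
z^y(u)&=e^{\gamma\sum u_i}\prod_{i\le s}\oG(u_i-y_i)\I(u_i\ge y_i),\\
z_M(u)&=e^{\gamma\sum u_i}H(\max(u_s,M))\prod_{i<s}H(u_i).
\end{align*}
They are directly Riemann integrable (d.R.i.), that is, almost everywhere continuous
with summable suprema over the unit lattice cubes. By dominated convergence,
$\int z_M\to0$ as $M\to\infty$.

\begin{lemma}\label{red}
Let $v>0$ be non-increasing with $v(x+1)\sim v(x)$. Let $c\ge0$, with $c=0$ if $R<1$.
If
\begin{equation}\label{key}
\Phi_x(z)/v(x)\to c\int_{\Rs}z(u)\,du
\end{equation}
for all the functions $z^y$ and $z_M$, then $e^{s\gamma x}\Pr(D>x)/v(x)\to c\,C_0$.
\end{lemma}

\begin{proof}
Let $x\ge\max y_i$. Split the middle event in \eqref{sat} according to the values
$N_i=k_i+1\ge1$, and write $n=|k|+s+j$ with $j\ge0$. Since
$\Pr(N(t)=l+1)=\E[\oG(t-S_l);S_l\le t]$, formula \eqref{tilt} yields
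\[
e^{s\gamma x}g_x(y)=\sum_{j\ge0}\E\bigl[e^{-s\gamma T_{s+j}}\Phi_{x+T_{s+j}}(z^y)\bigr].
\]
For large $x$ we have $\Phi_{x+t}(z^y)\le Cv(x)$ for all $t\ge0$. By dominated
convergence,
\[
\frac{e^{s\gamma x}g_x(y)}{v(x)}\to
c\,\frac{q^s}{1-q}\Bigl(\frac{\hp-1}{\gamma}\Bigr)^se^{\gamma\sum y_i}
=c\,\frac{(1-q)^{s-1}}{\gamma^s}e^{\gamma\sum y_i}.
\]
Now apply Lemma \ref{comp}. On $\{\max Z\le M\}$ the integrand lies between $0$ and
$g_x(M\one)$, so we may pass to the limit under the expectation. By \eqref{sat},
\eqref{prod} and \eqref{tilt}, the rest of the expectation is at most
\[
\E[g_x(W);\ D=0,\ W_{0,s}>M]\le Ce^{-s\gamma x}\Phi_x(z_M).
\]
Let $x\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

We prove \eqref{key} with $v=1$ for every d.R.i.\ function $z$. If $R<1$, then $U$ is
finite and \eqref{key} holds with $c=0$. Let $R=1$. Then
$\tE e^{-\gamma(\sigma-s\tau)}=1$, so $\tb>s\ta$ by Jensen's inequality.

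{\bf A uniform bound.} For $y\in\Rs$, put $\xi_n=n-\sum_iN_i(y_i+T_n)$. Let $r_{n,i}>0$
be the distance from $y_i+T_n$ to the next point of $S^{(i)}$. The pair
$(\xi_n,r_n)$ is a Markov chain under $\tP$. Given its past up to time $n$, the increment
$\xi_{n+m}-\xi_n$ is distributed as $m-\sum_iN_i(T_m-r_i)$ with $r=r_n$. Starting from
the first visit of $\xi$ to $j$, we get, for all $y$ and $j$,
\begin{equation}\label{visits}
\sum_n\tP(\xi_n=j)\le\sum_{m\ge0}\tP\Bigl(\sum_iN_i(T_m)\ge m\Bigr)
\le1+s\sum_{m\ge1}\tP\bigl(S_{\lceil m/s\rceil-1}\le T_m\bigr)<\infty .
\end{equation}
The last series converges by Chernoff's bound, since $\tb>s\ta$, $\sigma\ge0$, and
$\tau$ has an exponential moment under $\tP$. With $j=-s$ and $N_i=k_i+1$, this gives
\begin{equation}\label{tb}
\int\prod_i\oF(y_i-w_i)\I(w_i\le y_i)\,U(dw)\le C\qquad\text{for all }y\in\Rs .
\end{equation}
Hence the $U$-measures of unit cubes are uniformly bounded.

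{\bf The limit measures.} Any sequence $x\to\infty$ has a subsequence along which
$U(x\one+\cdot)$ converges vaguely to a measure $U_\infty$ with the same bound. Let
$F_i$ be the $\tP$-law of $\sigma e_i-\tau\one$. The measure $U-F_i*U$ consists of the
terms with $k_i=0$, so it is carried by $\{w_i\le0\}$. Therefore
$U_\infty=F_i*U_\infty$.

By the Choquet--Deny theorem \cite{CD}, a bounded continuous solution of $f=F_i*f$ has
every point of the support of $F_i$ as a period. Apply this to convolutions of
$U_\infty$ with continuous functions of compact support. It follows that $U_\infty$ is
invariant under the closed group generated by the supports of $F_1,\dots,F_s$.

If this group were not $\Rs$, there would be $\theta\ne0$ such that
$\theta_i\sigma-\Theta\tau\in\mathbb Z$ a.s.\ for all $i$, where $\Theta=\sum\theta_i$.
Summing over $i$ gives $\Theta(\sigma-s\tau)\in\mathbb Z$, so $\Theta=0$. Then
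$\theta_i\sigma\in\mathbb Z$, so $\theta=0$, a contradiction. Thus $U_\infty$ is $c$
times Lebesgue measure for some $c\ge0$. Along the subsequence,
$\Phi_{x+t}(z)\to c\int z$ for each $t$ and each d.R.i.\ $z$, and $\Phi_{x+t}(z)$ is
bounded uniformly in $x$ and $t$.

{\bf The value of $c$.} If $\tb=\infty$, then \eqref{tb} gives
$c(\int_0^M\oF)^s\le C$ for all $M$, so $c=0$.

Let $\tb<\infty$ and $y=x\one$ with $x\ge0$. Then $\xi_0<0$, $\xi_n\to\infty$ a.s., and
$\xi_{n+1}\le\xi_n+1$. The number of steps of $\xi$ from $0$ to $1$ therefore exceeds
by one the number of steps from $[1,\infty)$ to $(-\infty,0]$. Put
$\chi_j(r)=\tP(\sum_iN_i(\tau-r_i)>j)$. Taking expectations, we get
\begin{equation}\label{flux}
1=\sum_n\tP(\xi_n=0)-\sum_{j\ge0}\sum_n\tE[\chi_j(r_n);\ \xi_n=j].
\end{equation}
Let $\chi$ be a non-increasing function from $[0,\infty)^s$ to $[0,1]$. Let
$\boldsymbol\sigma$ be a vector of $s$ independent variables with law $F$. Splitting
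according to $N_i=k_i+1$ once more, we have
\[
\sum_n\tE[\chi(r_n);\ \xi_n=j]=\tE\,\Phi_{x+T_{s+j}}(z),\qquad
z(u)=\tE[\chi(\boldsymbol\sigma-u);\ 0\le u_i<\boldsymbol\sigma_i\ \forall i].
\]
On $[0,\infty)^s$, the function $z$ is $\prod\oF(u_i)$ minus a non-negative
non-increasing function, and it vanishes elsewhere. So $z$ is d.R.i., and
$\int z=\int\chi(r)\prod\oF(r_i)\,dr$. By \eqref{visits}, the $j$th term of the series
in \eqref{flux} is at most $C\chi_j(0)$, and $\sum_j\chi_j(0)=s\tE N(\tau)<\infty$. We
may therefore pass to the limit:
\[
1=c\,\tb^{\,s}-c\int_{[0,\infty)^s}\sum_i\tE N(\tau-r_i)\prod_l\oF(r_l)\,dr
=c\,\tb^{\,s-1}(\tb-s\ta).
\]
The last step uses the renewal identity $\int_0^t\tE N(t-r)\oF(r)\,dr=t$. So $c$ does not
depend on the subsequence, and Lemma \ref{red} completes the proof. \qed

\subsection{Proof of Theorem \ref{th3}}

Here $G\in\Lg$. Each of $z^y$ and $z_M$ is therefore a product $\prod_iz_i(u_i)$ of almost
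everywhere continuous factors with $0\le z_i\le C\ell$ on $\mathbb R$. For such a
product, put $p^{(i)}_n(t)=\tE z_i(t-S_n)$. By Lemma \ref{red}, it suffices to show that
\begin{equation}\label{goal}
\mu(x)^s\sum_k\tE\prod_ip^{(i)}_{k_i}(x+T_{|k|})\to
\bigl(\Gamma(\alpha)\Gamma(2-\alpha)\bigr)^{-s}\prod_i\int z_i .
\end{equation}
We use the constants $d_n$, $m_n$, $\beta$ and the stable density $\psi$ of
Subsection 3.2.

{\bf Truncation.} We have $z_i(t)\le Ce^{\lambda t}$ for all $\lambda\in[0,\gamma]$. Use
this for the largest $k_i$, and bound the other factors by $C$. A term with
$|k|=n>\eps x$ is then at most
\[
C\bigl[e^{\lambda/\eps}\,\tE e^{\lambda\tau}\,(\tE e^{-\lambda\sigma})^{1/s}\bigr]^n .
\]
Since $\tb=\infty$, the bracket is less than $1$ for small $\lambda$. So, for each
$\eps>0$, the sum of these terms is exponentially small in $x$. Hence there is
$n(x)=o(x)$ such that the terms with $|k|>n(x)$ sum to $o(x^{-s})$. As $\mu(x)\to\infty$,
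we may enlarge $n(x)$ so that also $n(x)\mu(x)/x\to\infty$.

By Bernstein's inequality, $|T_n-\ta n|\le x^{2/3}$ for all $n\le x$, outside an event
whose $\tP$-probability decays faster than any power of $x$. It is therefore enough to
prove \eqref{goal} with the sum replaced by
\begin{equation}\label{det}
\sum_{|k|\le n(x)}\prod_ip^{(i)}_{k_i}(x_{|k|}),
\end{equation}
for arbitrary numbers $x_n=x_n(x)$ with $|x_n-x-\ta n|\le x^{2/3}$. Note that $x_n\sim x$
uniformly in $n\le n(x)$.

{\bf The case $\alpha<1$.} Put $u_i=k_i\oF(x)$. Locally uniformly in $u_i>0$ we have
$d_{k_i}/x\to u_i^{1/\alpha}$, and so, by \eqref{llt},
\[
x\,p^{(i)}_{k_i}(x_{|k|})\to u_i^{-1/\alpha}\psi(u_i^{-1/\alpha})\int z_i .
\]
By \eqref{lld} and Potter's bounds, the left-hand side is at most
$C\min(1,x/d_{k_i})\le C\min(1,u_i^{-\beta'})$, where $1<\beta'<1/\alpha$. Thus
$(x\oF(x))^s$ times \eqref{det} is a dominated Riemann sum. Its range exhausts the
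orthant, because $x\oF(x)\sim(1-\alpha)\mu(x)$. The Laplace transform of $\psi$ gives
\[
\int_0^\infty u^{-1/\alpha}\psi(u^{-1/\alpha})\,du=\alpha\int_0^\infty t^{-\alpha}\psi(t)\,dt
=\frac1{\Gamma(\alpha)\Gamma(1-\alpha)},
\]
and \eqref{goal} follows.

{\bf The case $\alpha=1$.} Now the shift $\ta|k|$ may exceed the scale $d_{k_i}$ and has
to be kept. The sequences $d_n$ and $m_n=n\mu(d_n)$ are non-decreasing and regularly
varying with index $1$. Moreover $m_n/n\to\infty$ and $d_n=o(m_n)$. Let $n_*$ be the
least $n$ with $m_n-s\ta n\ge x$, and put $d=d_{n_*}$, $\mu=\mu(d)$. Then
$n_*\mu\sim x$, $d=o(x)$ and $d=x^{1+o(1)}$. By Potter's bounds,
\[
\mu(x)-\mu=\int_d^x\oF(t)\,dt\le C(dx)^{1/2}/n_*=o(\mu).
\]
In particular $n_*=o(n(x))$.

Call $n$ {\it central} if $n_*/2\le n\le2n_*$. For central $n$,
\[
m_n-m_{n_*}=(n-n_*)\mu+n\int_d^{d_n}\oF(t)\,dt=(n-n_*)\mu+O(|d_n-d|).
\]
Taking $n=n_*-1$ shows that $m_{n_*}-s\ta n_*=x+o(d)$. Hence, whenever $k_i$ is central,
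\[
\frac{m_{k_i}-x_{|k|}}{d}=u_i+O\Bigl(\Bigl|\frac{d_{k_i}}d-1\Bigr|\Bigr)+o(1),\qquad
u_i=\frac{(k_i-n_*)\mu-\ta\sum_j(k_j-n_*)}{d}.
\]
The map $k\mapsto u$ is affine, with matrix $(\mu/d)(\mathrm{Id}+o(1))$, and
$\mu/d\to0$. If $u$ stays bounded, then $k_i-n_*=O(d/\mu)=o(n_*)$ and $d_{k_i}\sim d$. So
\eqref{llt} gives
\[
d\,p^{(i)}_{k_i}(x_{|k|})=\psi(-u_i)\int z_i+o(1)
\]
locally uniformly in $u$. For every central $k_i$, \eqref{lld} bounds the left-hand side
by $C(1+|u_i|)^{-\beta}$. The terms of \eqref{det} with all $k_i$ central thus form a
dominated Riemann sum, equal to $\mu^{-s}(\prod_i\int z_i+o(1))$.

It remains to show that the other terms sum to $o(\mu^{-s})$. Fix the non-central
coordinates of $k$, and suppose that $j$ coordinates are central. The corresponding $u_i$
run over part of a translated lattice, again with matrix $(\mu/d)(\mathrm{Id}+o(1))$. So the
product of the central factors sums to $O(\mu^{-j})$, uniformly in the fixed coordinates.
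It is enough, therefore, to prove that
\begin{equation}\label{far}
\sum_{n\text{ non-central}}\ \sup_{|t-x|\le x/10}p^{(i)}_n(t)=o(1/\mu).
\end{equation}
For $n<n_*/2$, \eqref{lld} bounds the supremum by $Cd^{\beta-1}x^{-\beta}$. For $n>2n_*$
it gives
\[
p^{(i)}_n(t)=\tE p^{(i)}_{2n_*}(t-S_{n-2n_*})\le Cd^{\beta-1}\tE(x+S_{n-2n_*})^{-\beta}.
\]
The mean number of points of $S$ in an interval of length $x$ is at most $\tE N(x)$. By
Wald's identity for the increments truncated at $x$, $\tE N(x)\le2x/\mu(x)$. Since
$\beta>1$, the sum in \eqref{far} is at most $C(d/x)^{\beta-1}/\mu=o(1/\mu)$. \qed

\section{Appendix}

\subsection{Properties of the classes $\Lg$ and $\Sg$}

In this subsection $G\in\Lg$ and $\hp<\infty$. The first property is standard and follows
from the local uniformity of the convergence that defines $\Lg$.

\begin{property}\label{p1}
We have $\E e^{\lambda\sigma}=\infty$ for $\lambda>\gamma$. For each $\lambda<\gamma$ there
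is $C$ with $\oG(w+t)\le Ce^{-\lambda t}\oG(w)$ for all $w,t\ge0$. For fixed $n$ and $h$,
\[
\Pr(S_n>x,\ S_{n-1}\le h)/\oG(x)\to\E[e^{\gamma S_{n-1}};\ S_{n-1}\le h].
\]
The $n$ events obtained by choosing which increment is the large one are disjoint for
$x>2h$. Hence $\liminf\Pr(S_n>x)/\oG(x)\ge n\hp^{n-1}$.
\end{property}

Fix $\rho>\hp$. Call a sequence of positive numbers $x\to\infty$ {\it regular} if, along it
and for all $n\ge1$,
\[
\Pr(S_n>x)/\oG(x)\to n\hp^{n-1}\qquad\text{and}\qquad\Pr(S_n>x)\le C\rho^n\oG(x),
\]
with $C$ independent of $n$ and $x$.

\begin{property}\label{p2}
A regular sequence exists. If $G\in\Sg$, then every sequence is regular.
\end{property}

The second assertion is well known; see \cite[Section 5]{Pa}. The first is a form of the
results on lower limits in \cite{FK07,DFK}. We give a short version of their argument.

\begin{proof}
Let $P(x)=\sum_{n\ge1}\rho^{-n}\Pr(S_n>x)$. By Property \ref{p1} and Fatou's lemma, it is
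enough to show that $\liminf P(x)/\oG(x)\le\sum_n\rho^{-n}n\hp^{n-1}$. Any sequence
attaining the lower limit is then regular.

For small $\delta>0$, let $\eta(x)=\delta\min(x,M)$, with $M$ chosen so that
$\E e^{\gamma\sigma+\eta(\sigma)}=\hp+\sqrt\delta$. This is possible because
$\E e^{(\gamma+\delta)\sigma}=\infty$. Put $\Psi(x)=\eta(x)e^{\gamma x+\eta(x)}$. From
$ue^u\ge e^u-1$ we get $\sqrt\delta\le\E\Psi(\sigma)<\infty$. Since $\eta$ is subadditive,
$\E\Psi(S_n)\le n(\hp+\sqrt\delta)^{n-1}\E\Psi(\sigma)$. If $P\ge c\,\oG$ on
$[x_0,\infty)$, then
\[
c\,(\E\Psi(\sigma)-\Psi(x_0))\le\int_0^\infty P\,d\Psi
\le\E\Psi(\sigma)\sum_n\rho^{-n}n(\hp+\sqrt\delta)^{n-1}.
\]
Divide by $\E\Psi(\sigma)$ and let $\delta\to0$, noting that $\Psi(x_0)=O(\delta)$.
\end{proof}

\begin{property}\label{p3}
Let $0<\lambda<\gamma$. Along a regular sequence,
\begin{equation}\label{shift}
\Pr(S_n>x+t)\le C\rho^ne^{-\lambda t}\,\oG(x)\qquad\text{for all }n\ge1,\ t\ge0,
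\end{equation}
and, for each $n$,
\begin{equation}\label{trunc}
\lim_{h\to\infty}\limsup_{x}\ \Pr\Bigl(\sum_{l=1}^n\min(\sigma_l,x-h)>x\Bigr)\Big/\oG(x)=0 .
\end{equation}
\end{property}

\begin{proof}
Condition on the first $j$ with $S_j>x$ and on $S_{j-1}$. By Property \ref{p1}, the
conditional mean of $e^{\lambda(S_j-x)}$ is uniformly bounded. Markov's inequality gives
\[
\Pr(S_n>x+t)\le Ce^{-\lambda t}\sum_{j\le n}\Pr(S_j>x)\hp^{n-j},
\]
which implies \eqref{shift}. The event in \eqref{trunc} lies in
$\{\sigma_1+\dots+\sigma_n>x\}$ and is disjoint from the $n$ events of Property \ref{p1}.
So the upper limit is at most $n\E[e^{\gamma S_{n-1}};S_{n-1}>h]$.
\end{proof}

\subsection{Local estimates for the tilted random walk}

Assume the conditions of Theorem \ref{th3}. We use Karamata's theorem and Potter's bounds
(see \cite{BGT}). Integration by parts gives $F((x,x+h])\sim q\gamma h\ell(x)$ for each
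$h>0$. Hence $F$ is not carried by any shifted lattice, $\oF$ is regularly varying with
index $-\alpha$, and $F((x,x+1])\le C\oF(x)/x$ for $x>0$. Also $\mu(x)=\int_0^x\oF$.

Take a non-decreasing sequence $d_n\ge1$ with $n\oF(d_n)\to1$. Let $m_n=0$ if $\alpha<1$
and $m_n=n\mu(d_n)$ if $\alpha=1$. Under $\tP$, the variables $(S_n-m_n)/d_n$ converge to a
stable law with a bounded, uniformly continuous density $\psi$. For $\alpha<1$ its Laplace
transform is $\exp(-\Gamma(1-\alpha)\lambda^\alpha)$. Stone's local limit theorem \cite{St}
states that, for each $h>0$,
\begin{equation}\label{stone}
d_n\tP(S_n\in(t,t+h])=h\psi((t-m_n)/d_n)+o(1)\quad\text{uniformly in }t .
\end{equation}
Bounds such as \eqref{lld} below are known for lattice walks (see \cite{Do,Be}). We include
a proof of the form that we need.

\begin{property}\label{p4}
Let $z$ be almost everywhere continuous with $0\le z\le C\ell$ on $\mathbb R$. Put
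$p_n(t)=\tE z(t-S_n)$ and $\beta=1+\alpha/2$. Then, uniformly in $t$ as $n\to\infty$,
\begin{equation}\label{llt}
d_np_n(t)=\psi((t-m_n)/d_n)\int z+o(1),
\end{equation}
and, for all $n\ge0$ and all $t$,
\begin{equation}\label{lld}
d_np_n(t)\le C\bigl(1+|t-m_n|/d_n\bigr)^{-\beta}.
\end{equation}
\end{property}

\begin{proof}
By \eqref{stone}, $\tP(S_n\in(t,t+1])\le C/d_n$. Also $z(t)\le C(1+|t|)^{-\beta}$.
Approximating $z$ from above and below by step functions, we get \eqref{llt}.

Convolution with $(1+|t|)^{-\beta}$ preserves a bound of the form \eqref{lld}, since
$\beta>1$ and $d_n\ge1$. So it suffices to prove \eqref{lld} for $\tP(S_n\in(t,t+1])$. Put
$w=|t-m_n|=ud_n$. We may assume that $n\ge1$ and that $u$ exceeds a large constant. Then
$n\oF(w)\le Cu^{-\alpha/2}$. Let $h=\alpha w/16$.

The paths with an increment above $h$ contribute at most
\[
n\sup_{y\ge h-1}F((y,y+1])\le Cn\oF(w)/w\le Cu^{-\beta}/d_n .
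\]
For the other paths, note that $|n\mu(h)-m_n|\le Cwu^{-\alpha/2}\le w/4$. For $\alpha<1$
this follows from $\mu(w)\le Cw\oF(w)$, and for $\alpha=1$ from
$n\int_{d_n}^w\oF\le Cd_nu^{1/2}$. So the centred variables $\min(\sigma_l,h)-\mu(h)$,
$l\le n$, have a sum of modulus at least $w/2$. Split them into two groups, of sizes
$\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. The sum over one group has modulus at least
$w/4$. The summands are bounded by $h$ and their total variance is at most $Cnw^2\oF(w)$.
By Bennett's inequality, this has probability at most
\[
2\bigl(Cn\oF(w)\bigr)^{w/(4h)}\le Cu^{-2}.
\]
Given that group, the untruncated sum over the other group falls in the required unit
interval with probability at most $C/d_n$. This proves \eqref{lld}.
\end{proof}

\end{document}
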